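\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Homological minors in graphs with a forbidden minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wagner introduced homological minors as a version of graph minors that makes sense for simplicial complexes of any dimension. For graphs they are more permissive than ordinary minors, since a vertex may be represented by any set of odd size, connected or not.

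We show that the two notions nevertheless single out the same classes of graphs: for some $N$ polynomial in $t$, every graph with $K_N$ as a homological minor has $K_t$ as a minor. It follows that in every proper minor-closed class, families of subgraphs whose intersections have boundedly many components satisfy a fractional Helly theorem for triples and a $(p,3)$-theorem.

The proof combines the graph minor structure theorem with a Tverberg-type theorem for chain maps into surfaces. The latter produces a crossing that lies too deep to be hidden in a vortex.
\end{abstract}

\maketitle

\section{Introduction}

Excluding a fixed minor is among the most useful assumptions one can make about a graph. It covers planarity, bounded genus and bounded treewidth, and by the work of Robertson and Seymour it comes with a detailed structure theory. The survey~\cite{Lovasz} and the textbook~\cite[Chapter~12]{Diestel} give an overview.

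\subsection{Problem statement}

Wagner~\cite{Wagner} extended minors to simplicial complexes by replacing branch sets and paths with chains modulo~$2$. The absence of such a \emph{homological minor} has since become a standard hypothesis in topological Helly-type theorems~\cite{ABG,GHP,GPPTW}.

A basic test for any extension of this kind is whether it gives back the original theory in dimension one. Every minor of a graph is a homological minor, but the converse is false. What matters for the applications is the following weaker converse.

\begin{question}\label{q:main}
Does every class of graphs with a forbidden minor have a forbidden homological minor?
\end{question}

The answer is yes for planar graphs, by the homological van Kampen--Flores theorem~\cite{GPPTW,Wagner}. It is also yes for graphs on a fixed surface, by the extensions of that theorem to manifolds; see~\cite{ABG,FK,GMPPTW,PT}. To our knowledge the general case has remained open, and the two hypotheses are kept apart in the literature (see the last section of~\cite{GHP}). In this paper we answer Question~\ref{q:main}.

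\subsection{Our setting}

All graphs and complexes are finite, and all chains, homology and cohomology have coefficients in $\ZZ_2$. We identify a chain with the set of simplices occurring in it. Its \emph{support} $\supp(\cdot)$ is the union of these closed simplices.

\subsubsection*{Homological minors}\hfill\par

A chain map $f\colon C_\bullet(K)\to C_\bullet(X)$ between simplicial complexes is \emph{nontrivial} if it sends each vertex to an odd set of vertices. We call $K$ a \emph{homological minor} of $X$, and write $K\prec_H X$, if some nontrivial chain map satisfies
\[
\supp f(\sigma)\cap\supp f(\tau)=\emptyset\qquad\text{whenever }\sigma\cap\tau=\emptyset .
\]
For a graph $G$, the relation $K_N\prec_H G$ thus asks for odd vertex sets $B_1,\dots,B_N$ and edge sets $J_{ij}$, where the vertices of odd degree in $J_{ij}$ are exactly those of $B_i\cup B_j$. Two of these objects may share a vertex only if they share an index.

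\begin{example}\label{ex:minor}
Suppose $G$ has a $K_t$ minor. Pick one vertex in each branch set, and join each pair of these by a path within the two branch sets. This shows that $K_t\prec_H G$. In the other direction, $K_3$ is a homological minor of the tree $K_{1,3}$: take the three leaves and the three paths between them.
\end{example}

\begin{example}
Color the vertices of $G$ with $N$ colors, and mark an odd number of vertices of each color. Suppose that for any two colors, every component of the subgraph they induce contains an even number of marked vertices. Then $K_N\prec_H G$.
\end{example}

If every $B_i$ is a single vertex, then each $J_{ij}$ contains a path from $B_i$ to $B_j$, and a large clique minor can be assembled from these paths; see~\cite{BLR}. In general the $B_i$ can be arbitrarily large, and $J_{ij}$ may do little more than pair up the vertices of $B_i$ among themselves and likewise for $B_j$. There is then no apparent candidate for a branch set.

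\subsubsection*{Covers}\hfill\par

A \emph{$b$-cover} in a graph is a finite family $\FF$ of nonempty subgraphs such that the intersection of every nonempty subfamily has at most $b$ components. We say that the \emph{$(p,q)$-theorem} holds for a class of covers if there is a constant $C$ with the following property: whenever among any $p$ members of a cover in the class some $q$ have a common vertex, some $C$ vertices meet all its members. The name comes from the theorem of Alon and Kleitman on convex sets~\cite{AK}.

\subsection{Main results}

\begin{theorem}[Homological minors force minors]\label{t:main}
For every $t$ there is an integer $N=N(t)$ such that every graph $G$ with $K_N\prec_H G$ contains $K_t$ as a minor. Moreover, $N(t)$ is bounded by a polynomial in $t$.
\end{theorem}

Every theorem about complexes with a forbidden one-dimensional homological minor therefore applies to all proper minor-closed classes. With the $(p,q)$-theorem of Goaoc, Holmsen and Pat\'akov\'a~\cite{GHP}, we obtain a characterization.

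\begin{theorem}[$(p,3)$-theorem]\label{t:pq}
For a class $\GG$ of graphs, the following are equivalent.
\begin{enumerate}
\item[(i)] Some $K_t$ is a minor of no graph in $\GG$.
\item[(ii)] Some $K_N$ is a homological minor of no graph in $\GG$.
\item[(iii)] For all $b\ge1$ and $p\ge3$, the $(p,3)$-theorem holds for $b$-covers in graphs of $\GG$.
\item[(iv)] For some $p\ge q\ge2$, the $(p,q)$-theorem holds for $1$-covers in graphs of $\GG$.
\end{enumerate}
\end{theorem}

\noindent A few comments are in order.
\begin{itemize}
\item The number $3$ in (iii) does not depend on the excluded minor, and it cannot be lowered. In the planar graph formed by $m\ge3$ lines in general position, the lines give a $1$-cover whose members meet pairwise and cannot be pierced by fewer than $m/2$ vertices.
\item Holmsen, Kim and Lee~\cite{HKL} studied $1$-covers in graphs with no $K_5$ minor, and used them to prove a $(p,3)$-theorem in the plane.
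\item Our bound is $N=O(h^4)$, where $h=h(t)$ is the constant in the graph minor structure theorem. The degree of the resulting polynomial is large, and we do not determine the true growth of $N(t)$.
\end{itemize}

The topological core of the paper is the following statement.

\begin{theorem}[Deep crossing theorem]\label{t:deep}
Let $r\ge2$ be a power of two, let $\Delta$ be a simplex with $5r-4$ vertices, and let $\Sigma$ be a triangulated closed connected surface. For every nontrivial chain map $f\colon C_\bullet(\Delta)\to C_\bullet(\Sigma)$ there are pairwise disjoint nonempty faces $\sigma_1,\dots,\sigma_r$ of $\Delta$, two of which have dimension at most one, such that
\[
\supp f(\sigma_1)\cap\dots\cap\supp f(\sigma_r)\neq\emptyset .
\]
\end{theorem}

For $r=2$ this is a homological form of the nonplanarity of $K_6$. For continuous maps to the plane, statements of this kind are known: see the winding number form of the topological Tverberg theorem~\cite{SZ} and the balanced van Kampen--Flores theorem~\cite{JVZ}. We need a version for chain maps, and we prove it by the method of \"Ozaydin~\cite{Ozaydin} and Volovikov~\cite{Volovikov}.

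\section{Proof outline}

\subsection{The $(p,3)$-theorem from the main theorem}

We use the following special case of the results of~\cite{GHP}, in which the forbidden homological minor is a complete graph.

\begin{theorem*}[Goaoc--Holmsen--Pat\'akov\'a]
Fix $N\ge4$ and $b\ge1$, and consider the $b$-covers in graphs $G$ with $K_N\not\prec_H G$. They satisfy the $(p,3)$-theorem for every $p\ge3$. Furthermore, for every $\alpha>0$ there is $\beta=\beta(\alpha,N,b)>0$ such that if at least an $\alpha$-fraction of the triples in such a cover $\FF$ intersect, then some vertex lies in at least $\beta|\FF|$ members.
\end{theorem*}

By Theorem~\ref{t:main}, both conclusions hold in graphs with no $K_t$ minor.

\begin{proof}[Proof of Theorem~\ref{t:pq}]
Theorem~\ref{t:main} gives (i)$\Rightarrow$(ii), the theorem just quoted gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is trivial.

Suppose (i) fails. For any $m$, take $G\in\GG$ with a $K_m$ minor, with branch sets $Z_1,\dots,Z_m$. For each set $S$ of more than $(1-1/p)m$ indices, take the subgraph induced on $\bigcup_{i\in S}Z_i$. These subgraphs form a $1$-cover in which any $p$ members intersect. A set of fewer than $m/p$ vertices meets fewer than $m/p$ branch sets, so it misses some member. Hence (iv) fails.
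\end{proof}

\subsection{Proof outline for the main theorem}

By the structure theorem, a graph with no $K_t$ minor is glued together from pieces that embed in a surface, apart from a few apex vertices and a few \emph{vortices}. A vortex is a strip of bounded width along the boundary of a hole, inside which edges may cross. The vortices are the main obstacle. They can contain arbitrarily many crossings, so finding a crossing of two disjoint edges, as van Kampen's theorem does, yields no contradiction.

\subsubsection*{The example}\hfill\par

Let $G$ be drawn in a disk, with one vortex along the boundary circle. Flatten the vortex onto that circle. Disjoint subgraphs of $G$ can now meet only on the circle. Since the vortex is narrow, each point of the circle lies in at most $h$ pairwise disjoint subgraphs, for some constant $h$.

Let $r>h$ be a power of two, and suppose that $K_{5r-4}\prec_H G$. Every cycle in a disk is a boundary, so we can fill in the triangles and apply Theorem~\ref{t:deep}. We get $r$ disjoint faces whose images share a point. Two of the faces are vertices or edges, which forces this point onto the circle. A filled triangle reaches the circle only where its boundary does. So the point lies in $r$ pairwise disjoint subgraphs, which is impossible.

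\subsubsection*{Roadmap for the general case}\hfill\par

Section~\ref{s:models} shows that a large homological minor survives in a single piece of the decomposition. Section~\ref{s:surface} flattens the vortices and deals with the topology of the surface, where cycles need not be boundaries. The obstruction lies in a homology group of bounded rank, and we make it vanish by passing to a smaller homological minor. Steps of this kind are central to~\cite{GHP,GMPPTW,GPPTW}. Section~\ref{s:deep} proves Theorem~\ref{t:deep}, and Section~\ref{s:wrap} assembles the proof.

\section{Colored models and tree-decompositions}\label{s:models}

\subsection{Colored models}

Let $L$ and $R$ be disjoint finite sets of colors. An \emph{$(L,R)$-model} in a graph $G$ consists of
\begin{enumerate}
\item[(i)] an assignment of at most one color to each vertex, and
\item[(ii)] for each $i\in L\cup R$, an odd set $B_i$ of vertices of color $i$,
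\end{enumerate}
such that for all $i\in L$ and $j\in R$ there is a $1$-chain $J_{ij}$, using only vertices of colors $i$ and $j$, with $\partial J_{ij}=B_i+B_j$.

\begin{lemma}\label{l:color}
If $K_N\prec_H G$ and $|L|+|R|\le N$, then $G$ has an $(L,R)$-model.
\end{lemma}

\begin{proof}
Restrict the chain map $f$ to a complete bipartite graph with parts $L$ and $R$. For a vertex $x$ of $G$, the faces $\sigma$ of this graph with $x\in\supp f(\sigma)$ intersect pairwise. If there are any, they have a common vertex, because the graph has no triangles. Use such a common vertex as the color of $x$. Then $B_i=f(i)$ and $J_{ij}=f(ij)$ are as required.
\end{proof}

\subsection{Passing to a torso}

In a tree-decomposition, the \emph{adhesion sets} are the intersections of adjacent bags. The \emph{torso} of a bag is the subgraph it induces, with each of its adhesion sets turned into a clique.

\begin{lemma}\label{l:torso}
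Let $G$ have a tree-decomposition whose adhesion sets have size at most $h$. If $G$ has an $(L,R)$-model with $|L|,|R|>h$, then some torso has an $(L,R)$-model.
\end{lemma}

\begin{proof}
An edge of the tree, with adhesion set $A$, splits $V(G)\setminus A$ into two sides $F$ and $F'$ with no edges between them. Call a color \emph{free} if it does not occur on $A$. Both $L$ and $R$ contain free colors. If $i\in L$ and $j\in R$ are free, then $J_{ij}$ has no edge leaving $F$, so $|B_i\cap F|+|B_j\cap F|$ is even. Thus the parity of $|B_i\cap F|$ is the same for all free $i$, and it is opposite to that of $|B_i\cap F'|$. Direct the tree edge towards the odd side.

Let $V_0$ be the bag at a node with no outgoing edge. Each tree edge at this node has an adhesion set $A_F\subseteq V_0$ and a far side $F$, and these sets $F$ partition $V(G)\setminus V_0$. If $|B_i\cap F|$ is odd, then color $i$ occurs on $A_F$, and we let $a_i^F$ be a vertex of $A_F$ of that color. Otherwise we let $a_i^F=0$. The chain
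\[
B_i'=(B_i\cap V_0)+\sum_F a_i^F
\]
is an odd set of vertices of color $i$ in $V_0$.

Fix $i\in L$ and $j\in R$. Write $J_{ij}=J_0+\sum_F J_F$, where $J_F$ consists of the edges with an endpoint in $F$. Then
\[
\partial J_F=\big((B_i+B_j)\cap F\big)+E_F,\qquad \partial J_0=\big((B_i+B_j)\cap V_0\big)+\sum_F E_F,
\]
where $E_F\subseteq A_F$ uses only the colors $i$ and $j$. Since $\partial J_F$ has even size, so does $E_F+a_i^F+a_j^F$. This set lies in a clique of the torso, so it is the boundary of a matching $J_F'$ there. The chain $J_0+\sum_F J'_F$ lies in the torso, uses only the colors $i$ and $j$, and has boundary $B_i'+B_j'$.
\end{proof}

\section{Chain maps from near-embedded graphs}\label{s:surface}

\subsection{The structure theorem}

Let $h\ge1$. Let $\Sigma$ be a closed connected surface of Euler genus at most $h$, let $D_1,\dots,D_s$ be disjoint closed disks in it with $1\le s\le h$, and let $\Sigma_0$ be obtained by removing their interiors. A graph $G=G_0\cup G_1\cup\dots\cup G_s$ is \emph{$h$-near-embedded} if the following hold.
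\begin{enumerate}
\item[(i)] $G_0$ is embedded in $\Sigma_0$ and meets $\partial\Sigma_0$ only in vertices.
\item[(ii)] The \emph{vortices} $G_1,\dots,G_s$ are pairwise disjoint and possibly empty. The vertices shared by $G_j$ and $G_0$ are the vertices of $G_0$ on $\partial D_j$.
\item[(iii)] These shared vertices can be listed as $u_1,\dots,u_m$, in their order around $\partial D_j$, so that $G_j$ has a path-decomposition with bags $X_1,\dots,X_m$ of size at most $h$ and $u_a\in X_a$ for all $a$.
\end{enumerate}
Note that $\Sigma_0$ is connected, has nonempty boundary, and satisfies $\dim H_1(\Sigma_0)\le2h$.

\begin{theorem}[Robertson--Seymour~\cite{RS}; polynomial bound by Gorsky--Seweryn--Wiederrecht~\cite{GSW}]\label{t:structure}
There is a polynomially bounded function $h=h(t)$ with the following property. Every graph with no $K_t$ minor has a tree-decomposition whose adhesion sets have size at most $h$, and in which every torso becomes $h$-near-embedded after deleting at most $h$ vertices.
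\end{theorem}

\subsection{Flattening the vortices}

Given a chain map $g$ on a graph $G$ and a subgraph $H$, the \emph{trace} $\tr(H)$ is the union of $\supp g(x)$ over all vertices and edges $x$ of $H$.

\begin{lemma}\label{l:flatten}
Let $G$ be $h$-near-embedded. There are a triangulation of $\Sigma$, with $\Sigma_0$ as a subcomplex, and a chain map $g\colon C_\bullet(G)\to C_\bullet(\Sigma_0)$ sending vertices to vertices, such that
\begin{enumerate}
\item[(i)] the traces of two disjoint subgraphs can meet only in $\partial\Sigma_0$, and
\item[(ii)] no point of $\partial\Sigma_0$ lies in the traces of more than $h$ pairwise disjoint subgraphs.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate $\Sigma$ so that the disks and a subdivision of $G_0$ are subcomplexes. On $G_0$, let $g$ be given by the embedding.

Consider a vortex $G_j$. For each of its vertices $x$, the indices $a$ with $x\in X_a$ form an interval. Choose $a(x)$ in this interval, taking $a(u_a)=a$, and put $g(x)=u_{a(x)}$. Let $xy$ be an edge of $G_j$ outside $G_0$, with $a(x)\le a(y)$. Define $g(xy)$ to be the path along $\partial D_j$ through $u_{a(x)},u_{a(x)+1},\dots,u_{a(y)}$; it is zero if $a(x)=a(y)$. This defines a chain map.

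Property (i) holds because $G_0$ is embedded and everything else is sent into $\partial\Sigma_0$. For (ii), note that the intervals of adjacent vertices $x,y$ of $G_j$ overlap. So every bag $X_a$ with $a(x)\le a\le a(y)$ contains $x$ or $y$. It follows that if $\tr(H)$ contains $u_a$, or a point of $\partial D_j$ between $u_a$ and $u_{a+1}$, then $H$ contains a vertex of $X_a$. No trace meets the open arc from $u_m$ to $u_1$. Since $|X_a|\le h$, property (ii) follows.
\end{proof}

\subsection{Extending to a simplex}

We now make all triangles null-homologous. As in~\cite{GMPPTW}, each edge is rerouted through its own set of auxiliary vertices. To choose these sets we use the nested bases argument familiar from Tverberg-type theorems in linear algebra; compare~\cite{Lindstrom}.

\begin{lemma}\label{l:extend}
Let $G$ and $g$ be as in Lemma~\ref{l:flatten}. Suppose $G$ has an $(L,R)$-model with $|L|=n\ge2$ and $|R|\ge\binom n2(1+2hn)$, and let $\Delta$ be the simplex with vertex set $L$. Then there are a nontrivial chain map $f\colon C_\bullet(\Delta)\to C_\bullet(\Sigma_0)$ and subgraphs $H_\sigma\subseteq G$, one for each nonempty face $\sigma$, such that
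\begin{enumerate}
\item[(i)] disjoint faces have disjoint subgraphs,
\item[(ii)] $\supp f(\sigma)\subseteq\tr(H_\sigma)$ if $\dim\sigma\le1$, and
\item[(iii)] for every $\sigma$, each vertex in $\supp f(\sigma)\cap\partial\Sigma_0$ lies in $\tr(H_\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a linear map $\omega\colon C_1(\Sigma_0)\to H_1(\Sigma_0)$ that sends every cycle to its homology class. To each $m\in R$ attach the vector
\[
w_m=\Big(1,\big(\omega(g(J_{im}))\big)_{i\in L}\Big)\in\ZZ_2\oplus H_1(\Sigma_0)^L .
\]
This space has dimension at most $1+2hn$.

Put $\ell=\binom n2$. Choose disjoint sets $R_1,\dots,R_\ell\subseteq R$ in turn, so that the vectors indexed by $R_k$ form a basis for the span of those indexed by $R\setminus(R_1\cup\dots\cup R_{k-1})$. By the bound on $|R|$, the set $R_\ell$ is nonempty. The spans decrease, so a vector $(1,(s_i)_{i\in L})$ indexed by an element of $R_\ell$ is a sum of vectors indexed by $R_k$, for every $k$. Matching the indices $k$ with the edges $e$ of $\Delta$, we obtain pairwise disjoint sets $M_e\subseteq R$ such that
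\begin{equation}\label{e:sums}
|M_e|\text{ is odd}\qquad\text{and}\qquad\sum_{m\in M_e}\omega(g(J_{im}))=s_i\quad\text{for all }i\in L .
\end{equation}

On vertices and edges, set
\[
f(i)=g(B_i),\qquad f(ij)=\sum_{m\in M_{ij}}g(J_{im}+J_{jm}).
\]
Each $f(i)$ is odd. By~\eqref{e:sums} we have $\partial f(ij)=f(i)+f(j)$ and $\omega(f(ij))=s_i+s_j$. So for a triangle $ijk$, the cycle $f(ij)+f(jk)+f(ik)$ has homology class zero. Let $f(ijk)$ be a $2$-chain in $\Sigma_0$ with this boundary. For a $3$-dimensional face $\sigma$, the chain $f(\partial\sigma)$ is a $2$-cycle in a connected surface with nonempty boundary, and hence is zero. Setting $f=0$ in dimensions three and higher therefore gives a chain map.

Let $H_\sigma$ be induced by the vertices whose color lies in $\sigma$ or in some $M_e$ with $e\subseteq\sigma$. Properties (i) and (ii) are immediate, and (iii) needs checking only for triangles $\sigma$. Let $x$ be a vertex of $\partial\Sigma_0$ in $\supp f(\sigma)$. The triangles of $\Sigma_0$ around $x$ form a fan that begins and ends at boundary edges, and at least one of them occurs in $f(\sigma)$. The first one that occurs contributes an edge at $x$ to $\partial f(\sigma)$. Thus $x\in\supp f(\partial\sigma)\subseteq\tr(H_\sigma)$.
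\end{proof}

\section{Deep crossings on surfaces}\label{s:deep}

In this section we prove Theorem~\ref{t:deep}. Write $r=2^k$ and $\Gamma=(\ZZ_2)^k$. We index the factors of an $r$-fold join $Z^{*r}$ by $\Gamma$, so that $\Gamma$ permutes them by translation.

For a simplicial complex $Z$ with a $\Gamma$-action, the equivariant (Borel) cohomology $H^*_\Gamma(Z)$ is the cohomology of $\operatorname{Hom}_\Gamma(P_\bullet\otimes C_\bullet(Z),\ZZ_2)$, where $P_\bullet$ is a free resolution of $\ZZ_2$ over $\ZZ_2[\Gamma]$; see~\cite[Chapter~VII]{Brown}. In particular, it is functorial for equivariant \emph{chain} maps. The ring $H^*_\Gamma(\mathrm{pt})$ is a polynomial ring in $k$ variables of degree one. The natural map $H^j_\Gamma(\mathrm{pt})\to H^j_\Gamma(Z)$ is injective if $Z$ is $(j-1)$-connected, and bijective if $Z$ is contractible.

\subsection{The configuration space}

Partition the $5r-4$ vertices of $\Delta$ into sets $U_1,U_2,U_3$ of sizes $2r-1$, $2r-1$ and $r-2$. Let $X\subseteq\Delta^{*r}$ consist of the joins $\sigma_1*\dots*\sigma_r$ of pairwise disjoint, possibly empty faces, each having at most one vertex in $U_1$ and at most one in $U_2$. Configuration spaces of this type go back to \v Zivaljevi\'c and Vre\'cica~\cite{ZV}.

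\begin{lemma}\label{l:config}
The complex $X$ is $\Gamma$-invariant and $(3r-4)$-connected. In each of its simplices, at least two of the $\sigma_i$ have at most two vertices.
\end{lemma}

\begin{proof}
Invariance is clear. As $|U_3|=r-2$, at least two of the $\sigma_i$ avoid $U_3$, which gives the last assertion. The complex $X$ is the join of two $r\times(2r-1)$ chessboard complexes and $r-2$ discrete sets of size $r$. These chessboard complexes are $(r-2)$-connected~\cite{BLVZ}. The join of an $a$-connected and a $b$-connected complex is $(a+b+2)$-connected, so $X$ is $(r+r+(r-2)-2)$-connected.
\end{proof}

\subsection{The class of the diagonal}

Let $Y\subseteq\Sigma^{*r}$ be the subcomplex formed by the joins $\tau_1*\dots*\tau_r$ in which no vertex of $\Sigma$ belongs to every $\tau_i$.

\begin{lemma}\label{l:thom}
There is a class $u\in H^{3r-3}_\Gamma(\Sigma^{*r})$ whose restriction to $Y$ is zero and whose restriction to $\{x\}^{*r}$ is nonzero for every vertex $x$ of $\Sigma$.
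\end{lemma}

\begin{proof}
Give $\Sigma$ a smooth structure. The points of $\Sigma^{*r}$ with all join coordinates positive form an open set, which is the product of $\Sigma^r$ with an open $(r-1)$-simplex. This is a smooth $\Gamma$-manifold. It contains the diagonal
\[
D=\big\{\tfrac1r x\oplus\dots\oplus\tfrac1r x : x\in\Sigma\big\}
\]
as a compact, pointwise fixed submanifold of codimension $3r-3$. By excision, the equivariant Thom class of the normal bundle of $D$ defines an element of $H^{3r-3}_\Gamma(\Sigma^{*r},\Sigma^{*r}\setminus D)$. Let $u$ be its image in $H^{3r-3}_\Gamma(\Sigma^{*r})$. Since $Y$ is disjoint from $D$, the class $u$ vanishes on $Y$.

The simplex $\{x\}^{*r}$ contains a point of $D$, and the restriction of $u$ to that point is the mod~$2$ Euler class of the normal representation. This representation is $W^{\oplus3}$, where $W$ is the sum of the $r-1$ nontrivial real characters of $\Gamma$. Its Euler class is the cube of the product of all nonzero linear forms in the polynomial ring $H^*_\Gamma(\mathrm{pt})$, which is nonzero.
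\end{proof}

\subsection{Proof of the deep crossing theorem}

\begin{proof}[Proof of Theorem~\ref{t:deep}]
We first add a vertex whose image is a single point. Fix vertices $a$ of $\Delta$ and $x$ of $\Sigma$. Since $\Sigma$ is connected and $f(a)$ is odd, there is a $1$-chain $\gamma$ with $\partial\gamma=x+f(a)$. For a face $\sigma$ of $\Delta$, let $\kappa(\sigma)=a*\sigma$ if $a\notin\sigma$, and $\kappa(\sigma)=0$ otherwise. Extend $f$ to the simplex $\Delta'=v*\Delta$ by
\[
f(v)=x,\qquad f(v*\sigma)=\begin{cases}\gamma+f(\kappa(\sigma))&\text{if }\dim\sigma=0,\\ f(\kappa(\sigma))&\text{if }\dim\sigma\ge1.\end{cases}
\]
We have $\partial\kappa(\sigma)=\sigma+a$ for a vertex $\sigma$, and $\partial\kappa(\sigma)=\sigma+\kappa(\partial\sigma)$ in higher dimensions. Hence the extension is a nontrivial chain map.

Being nontrivial, $f$ is also a map of augmented chain complexes, with $f(\emptyset)=\emptyset$. The formula
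\[
\Phi(\sigma_1*\dots*\sigma_r)=f(\sigma_1)*\dots*f(\sigma_r),
\]
expanded multilinearly, therefore defines a chain map $\Phi\colon C_\bullet((\Delta')^{*r})\to C_\bullet(\Sigma^{*r})$. It is equivariant, as there are no signs modulo~$2$.

Let $u$ be the class from Lemma~\ref{l:thom}. The map $\Phi$ identifies $\{v\}^{*r}$ with $\{x\}^{*r}$, so $\Phi^*u\ne0$. As $(\Delta')^{*r}$ is contractible, $\Phi^*u$ comes from a nonzero element of $H_\Gamma^{3r-3}(\mathrm{pt})$. By the connectivity in Lemma~\ref{l:config}, its restriction to $X$ is nonzero.

Since $u$ vanishes on $Y$, it follows that $\Phi$ does not map $C_\bullet(X)$ into $C_\bullet(Y)$. So for some simplex $\sigma_1*\dots*\sigma_r$ of $X$, the chain $f(\sigma_1)*\dots*f(\sigma_r)$ contains a simplex outside $Y$. This means that the $\sigma_i$ are nonempty and that the supports of the $f(\sigma_i)$ have a common vertex. By Lemma~\ref{l:config}, two of the $\sigma_i$ have dimension at most one.
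\end{proof}

\section{Wrapping up}\label{s:wrap}

It remains to prove Theorem~\ref{t:main}, which we restate in quantitative form.

\begin{theorem*}
Let $h=h(t)$ be as in Theorem~\ref{t:structure}, and let $N=1100h^4$. If a graph $G$ has no $K_t$ minor, then $K_N\not\prec_H G$.
\end{theorem*}

\begin{proof}
Let $r$ be the smallest power of two greater than $h$. Put
\[
n=5r-4\le10h,\qquad n'=\binom n2(1+2hn)\le1050h^4 ,
\]
so that $n+n'+2h\le N$.

Suppose that $K_N\prec_H G$. By Lemma~\ref{l:color}, $G$ has a model whose color sets have sizes $n+h$ and $n'+h$. By Lemma~\ref{l:torso}, so does one of the torsos given by Theorem~\ref{t:structure}. Delete at most $h$ vertices from this torso to make it $h$-near-embedded, and discard the colors of the deleted vertices. The sets $B_i$ and the chains $J_{ij}$ of the remaining colors are unaffected. After discarding further colors if necessary, we have an $(L,R)$-model with $|L|=n$ and $|R|=n'$ in an $h$-near-embedded graph.

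Take $g$ from Lemma~\ref{l:flatten}, and $f$ and the subgraphs $H_\sigma$ from Lemma~\ref{l:extend}. Regard $f$ as a chain map into the closed surface $\Sigma$. Theorem~\ref{t:deep} gives pairwise disjoint faces $\sigma_1,\dots,\sigma_r$, say with $\dim\sigma_1,\dim\sigma_2\le1$, such that the sets $\supp f(\sigma_i)$ have a common point. These sets are subcomplexes, so they have a common vertex $x$.

The subgraphs $H_{\sigma_1},\dots,H_{\sigma_r}$ are pairwise disjoint. By Lemma~\ref{l:extend}(ii), $x$ lies in the traces of the first two, so $x\in\partial\Sigma_0$ by Lemma~\ref{l:flatten}(i). Lemma~\ref{l:extend}(iii) now places $x$ in the traces of all $r$ subgraphs. As $r>h$, this contradicts Lemma~\ref{l:flatten}(ii).
\end{proof}

\section{Discussion and outlook}

We end with three directions that the proof leaves open.

\subsubsection*{The growth of $N(t)$}\hfill\par

Complete graphs show that $N(t)\ge t$, and we know of no superlinear lower bound. For a disk with one vortex, the argument of Section~2 gives a bound that is linear in the width. The other losses come from Lemma~\ref{l:extend} and, above all, from the structure theorem.

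\begin{conjecture}
There is a constant $C$ such that every graph with $K_{Ct}$ as a homological minor has $K_t$ as a minor.
\end{conjecture}

\subsubsection*{A direct construction}\hfill\par

Our argument is indirect, and does not explain how the branch sets relate to the chains $B_i$ and $J_{ij}$. When the $B_i$ are single vertices, the construction of~\cite{BLR} does.

\begin{question}
Can Theorem~\ref{t:main} be proved without the graph minor structure theorem?
\end{question}

\subsubsection*{Nerves of connected covers}\hfill\par

Holmsen, Kim and Lee~\cite{HKL} conjectured that if the nerve of a $1$-cover by induced subgraphs has nonzero homology in dimension $d$, then the ambient graph has a $K_{d+2}$ minor. A homology class is more likely to supply chains than connected branch sets. By Theorem~\ref{t:main}, a version of their conjecture with a polynomial loss would follow from finding a complete homological minor of order $d^{c}$, for some $c>0$.

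\end{document}
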